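# Entanglement growth up to saturation in tri-unitary circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tri-unitary circuits are known to generate entanglement at the maximal speed, but only from special "solvable" states and only until the entropy density reaches half its thermal value. We remove both restrictions for circuits made of one fixed tri-unitary gate and independent random single-qudit rotations. If none of the gate's three correlation channels is unitary, the entropy of any finite union of intervals is, to leading order, at least the minimal cut through the circuit. This holds for every initial state and every local dimension. For product and matrix product states it is an equality, so an interval of $\ell$ qudits has entropy $\min(2t,\ell)$ to leading order. The condition on the channels is also necessary. The proof covers every dual-unitary gate of nonzero entangling power as well, which settles a conjecture of Foligno and Bertini.

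## I. Introduction

The growth of entanglement controls how an isolated quantum system thermalizes and how hard it is to simulate. In a local circuit started from a product state, the entropy of a region is at most the minimal cut that separates it from its complement. Random circuits attain this bound at infinite local dimension $q$ [1]. At finite $q$ the cut is expected to give way to a membrane with a model-dependent tension [2], and exact results on the von Neumann entropy are scarce.

Circuits with several unitary arrows of time are an exception. Dual-unitary circuits entangle an interval at the maximal rate when started from solvable states [3]. Jonay, Khemani and Ippoliti [4] introduced tri-unitary circuits and proved a similar result: from solvable states, an interval of length $\ell$ has entropy $2t+O(1)$ for $t<\ell/4$. Their argument stops at half the thermal entropy. They left later times and generic initial states open. Later work has computed line tensions for many related lattices [5] and linked the correlation channels of tri-unitary gates to their entangling power [6].

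For generic states, the closest result is due to Foligno and Bertini [7]. For dual-unitary circuits with random single-qudit rotations, they proved that the entanglement velocity is maximal when the entangling power exceeds a threshold, and conjectured that any nonzero value suffices. They also confirmed the membrane prediction for two intervals in clean dual-unitary circuits, for Bell-pair states and large separation at fixed length [8].

Here we determine the leading-order entropy at all times, for every interacting tri-unitary or dual-unitary gate, in the random ensemble of Ref. [7]. We start from the known Markov chain for second moments of random circuits [9] and write the logarithm of the purity as a relative entropy. We then bound this relative entropy locally, once for each arrow of time. One step adapts the "one-block estimate" of hydrodynamic limits [10], and the last step is a flow–cut argument in the spirit of Ref. [11].

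Section II recalls the circuits and Sec. III states the result. Sections IV and V contain the proof, with two steps deferred to the appendices. Section VI gives a weaker bound that needs no randomness, and Sec. VII lists open questions.

## II. Review of tri-unitary dynamics

We consider an infinite chain of qudits of dimension $q\ge2$. All logarithms are to base $q$.

Gates sit at points $g=(i,j)\in\mathbb Z^2$, with time $s=|g|\equiv i+j\in\{1,\dots,t\}$ and position $x=r(i-j)$. In a tri-unitary circuit $r=2$, and the gate acts on qudits $x-1,x,x+1$. Directed edges (legs) join $g$ to $g+e_d$, where
$$e_+=(1,0),\qquad e_0=(1,1),\qquad e_-=(0,1).$$
They form right-moving, static and left-moving lines. In cyclic order, the legs of a gate are $\mathrm{in}_+,\mathrm{in}_0,\mathrm{in}_-,\mathrm{out}_+,\mathrm{out}_0,\mathrm{out}_-$.

View the gate $U$ as a normalized state $|U\rangle$ of its legs. It is tri-unitary if **any $r+1$ consecutive legs are maximally mixed**. Dual-unitary circuits have the same description with $r=1$, gates acting on $x,x+1$, and the direction $e_0$ deleted. We treat both cases together.

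Two-point functions vanish except along the lines, where they are generated by channels $M_d$ [4]. The channel $M_d$ maps $\mathrm{in}_d$ to $\mathrm{out}_d$, with the other inputs maximally mixed and the other outputs discarded. It is unitary exactly when $U$ carries every operator on $\mathrm{in}_d$ to an operator on $\mathrm{out}_d$, in which case those lines decouple.

We call $U$ *interacting* if no $M_d$ is unitary. For dual-unitary gates this means nonzero entangling power. Perfect tensors are interacting. In the controlled-phase family of Ref. [4], each $M_d$ is composed of unitaries and two dephasing channels, one for each phase gate on the line. These gates are therefore interacting whenever at least two of the three phases are nonzero modulo $2\pi$.

## III. Entanglement growth

Fix $U$, and dress every leg of every gate with an independent Haar-random single-qudit unitary. Only second moments enter, so any unitary 2-design would do. For a union of $k$ intervals $A=\bigcup_l[x_l,y_l)$, define
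$$C_t(A)=\min_{\tau\in S_k}\sum_{l=1}^k\min\big(|y_l-x_{\tau(l)}|,\,2t\big).\tag{1}$$
This is the minimal cut: paired endpoints are either joined directly or both connected to the initial time.

**Theorem.** *Let $U$ be an interacting tri-unitary or dual-unitary gate. For every $k$ and $\varepsilon>0$ there is $t_0=t_0(U,k,\varepsilon)$ such that*
$$\mathbb E\,\mathrm{Tr}\,\rho_A(t)^2\le q^{-C_t(A)+\varepsilon t}\tag{2}$$
*for all $t\ge t_0$, all unions $A$ of $k$ intervals, and all initial states chosen independently of the random rotations.*

By Markov's inequality, with probability at least $1-q^{-\varepsilon t}$, all Rényi entropies with $\alpha\le2$ satisfy $S_\alpha\ge C_t(A)-2\varepsilon t$. This includes the von Neumann entropy.

The bound is tight for any pure initial state that is a matrix product state of fixed bond dimension $\chi$. Take the optimal pairing in Eq. (1). For each pair at distance at most $2t$, toggle the membership in $A$ of the qudits between its endpoints. Each toggled qudit changes the log-rank $S_0$ by at most 1. Each surviving endpoint is straddled by at most $\lceil t/2\rceil$ gates, of operator Schmidt rank at most $q^2$. Hence $S_\alpha\le S_0\le C_t(A)+2k(1+\log\chi)$.

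For one interval with $t>\ell$, we may instead apply the theorem to the last $\ell$ layers, since their input state is arbitrary. Thus, for matrix product states and $0\le\alpha\le2$,
$$S_\alpha(t)=\min(2t,\ell)\,[1+o(1)]\qquad\text{as }\min(t,\ell)\to\infty,\tag{3}$$
in probability and in the mean. However weak the interaction, the maximal speed persists until the entropy density is thermal.

The hypothesis on $U$ cannot be weakened. If some $M_d$ is unitary, at least a quarter of the qudits of a pure product state remain unentangled. Then $S_\alpha\le3\ell/4+O(1)$, and Eq. (2) fails at $t=\ell$.

## IV. Purity as a relative entropy

### A. Reduction to a finite ring

We allow the initial state to be correlated with a reference system $R$ on which no gate acts, and we bound $\Pi=\mathbb E\,\mathrm{Tr}\rho_{AR}^2$. Constants in $O(\cdot)$ depend only on $q$ and $k$.

Gates outside the backward light cones of the endpoints can be removed or added without changing $\Pi$. So if two consecutive endpoints are more than $10t$ apart, we may cut a multiple of four idle qudits out of the middle, leaving a distance between $6t$ and $10t$. The removed qudits join $R$ if they were in $A$, and are traced out otherwise. Neither $\Pi$ nor $C_t(A)$ changes.

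Now $A$ has diameter at most $20kt$. Again without changing either quantity, we restrict the state to $N$ qudits centered on $A$ and close them into a ring. Here $N$ is any multiple of four in $[30kt,40kt]$.

### B. Markov chain

Let $P$ range over tensor products of the Weyl operators $\mathsf X^a\mathsf Z^b$. The *pattern* $\eta(P)\in\{0,1\}^N$ marks the sites where $P$ is not the identity. With $\rho_P=\mathrm{Tr}_{\rm ring}(P^\dagger\rho)$, define
$$\nu(\eta)=q^{-N}\sum_{\eta(P)=\eta}\mathbb E\,\mathrm{Tr}\,\rho_P^\dagger\rho_P .$$
Orthogonality of the Weyl operators gives, for every set $Y$ of qudits with complement $\bar Y$,
$$\nu(\eta_Y=0)=q^{-|Y|}\,\mathbb E\,\mathrm{Tr}\rho_{\bar YR}^2\le q^{-|Y|}.\tag{4}$$
This inequality is all that we use about the state.

Let $\mu$ be the product measure with $\mu(0)=q^{-2}$ on each edge. By Schur orthogonality, the rotations before a gate remove cross terms between Weyl operators and equalize the weights within each pattern. The gate therefore acts on $\nu$ as a Markov transition $\zeta\to\zeta'$ with probability $w(\zeta,\zeta')/\mu(\zeta)$, where
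$$w(\zeta,\zeta')=q^{-2(r+1)}\sum_{\eta(P)=(\zeta,\zeta')}|\langle U|P|U\rangle|^2 .$$
The identity in Eq. (4), applied to the pure state $|U\rangle$, gives $w(\eta_Y=0)=q^{-2|Y|}$ whenever $Y$ lies within $r+1$ consecutive legs. So **under $w$, any $r+1$ consecutive legs have law $\mu$**. By unitarity, the input pattern is zero if and only if the output pattern is.

A *history* assigns 0 or 1 to every edge. Let $\mathbb P$ be the law of histories started from $\mu$. Let $Q$ be the law of histories started from the initial $\nu$ and conditioned on $\eta_{\bar A}=0$ at time $t$. If $p$ is the weight of this event, Eq. (4) gives
$$-\log\Pi=-\log p-N+|A|.\tag{5}$$
Since $C_t(A)\le|A|$, we may assume $p\ge q^{-N}$.

### C. Costs of spacetime regions

A gate *precedes* another if a directed path joins them. A set $\Sigma$ of gates is *convex* if no directed path leaves it and returns. We write $\mathcal E(\Sigma)$ for all its edges, and $\mathrm{in}\,\Sigma$, $\mathrm{out}\,\Sigma$ for those entering and leaving it. A *contour* is the set of $N$ edges occupied by the qudits after some gates have been applied in causal order.

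Under $\mathbb P$ every contour has law $\mu$. For convex $\Sigma$, the marginal of $\mathbb P$ on $\mathcal E(\Sigma)$ is therefore
$$\prod_{g\in\Sigma}w(\eta_g)\Big/\prod_{e\ \rm internal}\mu(\eta_e).\tag{6}$$

For a set $X$ of edges, let $D(X)=D(Q_X\|\mathbb P_X)$ be the relative entropy of the marginals, and let $D(X|Y)=D(X\cup Y)-D(Y)\ge0$. By convexity of relative entropy, $D(X|Y)$ cannot decrease if we add to $Y$ edges that, under $\mathbb P$, are independent of $X$ given $Y$. We call this *monotonicity*. Define the costs
$$c^+(\Sigma)=D(\mathcal E(\Sigma)|\mathrm{in}\,\Sigma),\qquad c^-(\Sigma)=D(\mathcal E(\Sigma)|\mathrm{out}\,\Sigma),\qquad c=c^++c^-.$$
We need three facts.

**(i) Total cost.** Let $\Sigma$ consist of all gates after a contour $\Gamma=\mathrm{in}\,\Sigma$, and let $\nu_\Gamma$ be the weight $\nu$ on that contour. On its support, $Q$ has constant density $1/p$ relative to the chain started from $\nu_\Gamma$. The chain rule gives
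$$-\log p=D(Q_\Gamma\|\nu_\Gamma)+c^+(\Sigma).$$
The first term is nonnegative because $\nu_\Gamma$ has mass at most 1. For the whole circuit we get $c^+\le N$ and $c^-\le c^++D(\mathrm{in})\le3N$.

**(ii) Superadditivity.** Let $\Sigma_1,\Sigma_2,\dots$ be disjoint convex subsets of a convex $\Sigma$, such that no gate of a later set precedes a gate of an earlier one. Then $\sum_lc^\pm(\Sigma_l)\le c^\pm(\Sigma)$.

To see this, order the gates of $\Sigma$ in stages. For $l=1,2,\dots$, apply first the remaining gates outside $\Sigma_l$ that precede it, and then $\Sigma_l$. Apply the rest at the end. The chain rule splits $c^+(\Sigma)$ into nonnegative terms, one per stage. By monotonicity, the term for $\Sigma_l$ is at least $c^+(\Sigma_l)$. For $c^-$, reverse time.

**(iii) Cost of zeros.** Suppose a measure $\lambda$ on patterns on $X$ obeys $\lambda(\eta_Y=0)\le q^{-\theta|Y|}$ for all $Y$. Let $Y(\eta)\subset X$ be a history-dependent set of zero edges that takes at most $K$ values. Then
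$$D(Q_X\|\lambda)\ge\theta\,\mathbb E_Q|Y(\eta)|-\log K.$$
Indeed, let $F(\eta_X)$ be the maximum of $\theta|Y|$ over those of the $K$ sets on which $\eta_X$ vanishes. Then $\sum\lambda\,q^F\le K$, and Jensen's inequality gives $D(Q_X\|\lambda)\ge\mathbb E_QF-\log\sum\lambda\,q^F$.

## V. Derivation of the minimal cut

### A. Empty blocks

Fix $n\ge2$ and a multiple $m\le t/8$ of $n$. Choose $N$ divisible by $8m$, and put $\delta=(\log n)/n$.

A *block* is an $n\times n$ square of gates in the coordinates $(i,j)$. It is *empty* if all its edges are zero. The interaction enters only through the following statement, proved in Appendix A.

**Lemma.** *There is $\kappa_n<\infty$ with the following property. For every law $\pi$ on the $\mathbb P$-allowed histories of a block $B$, and every $X\subset\mathrm{out}\,B$,*
$$D_\pi(X)\le2|X|\,\pi(B\text{ empty})+4+\kappa_n\,c_\pi(B),$$
*where the subscript means that $\pi$ replaces $Q$.*

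Let $V$ be the union of all empty blocks in a history, and let $u(g)=Q(g\in V)$. For an edge $e$, let $u(e)$ be the value at the gate where $e$ starts.

The set $V$ meets each row and column of $\mathbb Z^2$ in runs of length at least $n$. A segment of $m+1$ gates thus meets at most $m/n+2$ runs. Counting their endpoints shows that the restriction of $V$ to the segment takes at most $q^{O(m\delta)}$ values.

### B. Cost of a tile

A *tile* is a square $\Lambda_g=g+\{1,\dots,m\}^2$. We use tiles with $m<|g|\le s_1\equiv t-3m$. The sum of $u$ over the incoming edges of direction $\pm$ is
$$u_\pm(g)=\sum_{l=1}^mu(g+le_\mp),$$
and over the incoming static edges it is $u_++u_-+O(1)$. Let $\Delta_d$ be the outgoing sum minus the incoming sum in direction $d$. Then
$$\Delta_\pm(g)=u_\pm(g+me_\pm)-u_\pm(g),\qquad\Delta_0=\Delta_++\Delta_-+O(1).$$
We bound the two terms of $c^+(\Lambda_g)=D(\mathcal E(\Lambda_g))-D(\mathrm{in}\,\Lambda_g)$ separately.

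*First term.* Reverse the lines whose direction belongs to $J$, where $J$ is one of
$$\emptyset,\quad\{+\},\quad\{+,0\},\quad\{+,0,-\},\quad\{0,-\},\quad\{-\}.$$
(Omit 0 in the dual-unitary case.) These are the three arrows of time and their reverses. In each case the oriented directions lie in an open half-plane, and the incoming legs of each gate are consecutive. Summing Eq. (6) gate by gate along the new arrow shows that the incoming boundary edges $X_J$ of the tile have law $\mu$ under $\mathbb P$.

Apply (iii) with $\theta=2$ to the edges of $X_J$ that start in $V$. The starting points of $X_J$ lie on four segments, so
$$D(\mathcal E(\Lambda_g))\ge D(X_J)\ge2\sum_{e\in\mathrm{in}\Lambda_g}u(e)+2\sum_{d\in J}\Delta_d-O(m\delta).\tag{7}$$

*Second term.* Consider the two strips just below the tile,
$$H_g=g+\big(\{1-n,\dots,0\}\times\{1,\dots,m\}\ \cup\ \{1,\dots,m\}\times\{1-n,\dots,0\}\big).$$
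No directed path joins the two strips, so $H_g$ is convex. Divide it into $2m/n$ blocks $B_l$, listed in causal order. Let $X_l$ be the edges from $B_l$ into $\Lambda_g$. These exhaust $\mathrm{in}\,\Lambda_g$, apart from at most one static edge at the corner, which adds at most 2 to $D$.

The sets $X_{<l}$ and $\mathrm{in}\,B_l$ are disjoint parts of one contour. Hence $X_{<l}$ is independent of $\mathcal E(B_l)$ under $\mathbb P$. Apply the Lemma to $Q$ conditioned on $X_{<l}$, and average:
$$D(X_l|X_{<l})\le2\sum_{e\in X_l}u(e)+4+\kappa_n\big[D(\mathcal E(B_l)|\mathrm{in}B_l\cup X_{<l})+D(\mathcal E(B_l)|\mathrm{out}B_l\cup X_{<l})\big].$$
In the first bracketed term, enlarge the conditioning to $\mathrm{in}\,H_g$ and the edges of all earlier blocks. In the second, enlarge it to $\mathrm{out}\,H_g$, which contains $X_{<l}$, and the edges of all later blocks. By monotonicity and the chain rule, the brackets sum to at most $c(H_g)$. Thus
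$$D(\mathrm{in}\,\Lambda_g)\le2\sum_{e\in\mathrm{in}\Lambda_g}u(e)+O(m/n)+\kappa_nc(H_g).\tag{8}$$

Now subtract Eq. (8) from Eq. (7). We use $J=\emptyset$, the full set, the mean of the bounds for $\{+\}$ and $\{+,0\}$, and the mean of those for $\{-\}$ and $\{0,-\}$. Together these give
$$c^+(\Lambda_g)\ge r(\Delta_++\Delta_-)+\max\big(r|\Delta_++\Delta_-|,\,|\Delta_+-\Delta_-|\big)-O(m\delta)-\kappa_nc(H_g).\tag{9}$$

### C. Sum over tiles

Fix one of the $m^2$ cosets of $m\mathbb Z^2$. Its tiles cover the lattice in horizontal rows. Let $\Gamma$ be the contour just below the row with $m<|g|\le2m$. Apply (i) and (ii). Then bound $D(Q_\Gamma\|\nu_\Gamma)$ by (iii) with $\theta=1$, which Eq. (4) permits, using the inputs of that row that start in $V$. This gives
$$-\log p\ge\sum_{m<|g|\le2m}r\,[u_+(g)+u_-(g)]+\sum_{m<|g|\le s_1}c^+(\Lambda_g)-O(t\delta),\tag{10}$$
with $g$ running over the coset. We average Eq. (10) over all cosets.

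For $z\in\mathbb R^2$, define the coarse-grained non-empty fraction
$$a(z)=1-m^{-2}\int_{z+(0,m]^2}u(\lceil z'\rceil)\,d^2z'.$$
It takes values in $[0,1]$ and is $O(1/m)$-Lipschitz. Almost everywhere,
$$m^2\partial_ia=-\Delta_+(\lceil z\rceil)+O(1),\qquad m^2\partial_ja=-\Delta_-(\lceil z\rceil)+O(1).$$
In the coordinates $(x,s)$ we have $\partial_i+\partial_j=2\partial_s$, $\partial_i-\partial_j=2r\partial_x$ and $di\,dj=dx\,ds/2r$.

Since $\sum_{l=1}^mu_\pm(g+le_\pm)=m^2[1-a(g)]$, the first sum in Eq. (10) averages to
$$2r\sum_{|g|=m}[1-a(g)]=\int[1-a(x,m)]\,dx+O(t/m).$$
By Eq. (9), the second sum averages to at least
$$\int_m^{s_1}\!ds\int\!dx\,\big[-\partial_sa+\max(|\partial_sa|,|\partial_xa|)\big]-O(t^2\delta/m)-\frac{\kappa_n}{m^2}\sum_gc(H_g).$$
Appendix B shows that $\sum_gc(H_g)\le16nmN$. Integrating $\partial_sa$ and using Eq. (5), we obtain
$$-\log\Pi\ge|A|-\int a(x,s_1)\,dx+\iint\max(|\partial_sa|,|\partial_xa|)-O\!\Big(\frac{t^2\delta+\kappa_nnt}{m}\Big).\tag{11}$$

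### D. From the variational bound to the cut

Equation (1) is the optimal transport cost between unit masses at the $x_l$ and at the $y_l$, for the metric $\min(\mathrm{dist},2t)$. By Kantorovich–Rubinstein duality [12], it equals the maximum of $\sum_l[h(y_l)-h(x_l)]$ over functions that are 1-Lipschitz in this metric. After adding a constant, a maximizer satisfies $|h|\le t$ and $|h'|\le1$.

Let $\psi(x,s)$ be $h(x)$ clipped to the range $[-(s-m),\,s-m]$. Then $\psi(x,m)=0$, and $|\partial_x\psi|+|\partial_s\psi|\le1$ almost everywhere. Integration by parts, valid for Lipschitz functions by smoothing, gives
$$\iint\max(|\partial_sa|,|\partial_xa|)\ge\iint(\partial_x\psi\,\partial_sa-\partial_s\psi\,\partial_xa)=\int a\,\partial_x\psi\,\Big|_{s=s_1}dx.$$

Under $Q$, every gate outside the backward light cone of $A$ has only zero edges. So $a(x,s_1)$ vanishes beyond a distance $O(m)$ from $A$. Also $0\le1-\partial_x\psi\le2$ and $|\psi(x,s_1)-h(x)|\le4m$. At $s=s_1$ we therefore have
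$$|A|-\int a\,(1-\partial_x\psi)\,dx\ge\int_A\partial_x\psi\,dx-O(m)\ge C_t(A)-O(m).$$

Finally, set $m=n\lfloor\gamma t/n\rfloor$ with $0<\gamma\le1/8$. Equation (11) becomes
$$-\log\Pi\ge C_t(A)-O\big(\gamma t+\delta t/\gamma+\kappa_nn/\gamma\big).$$
Choose $\gamma$ small, then $n$ large, then $t_0$ large, so that each error is below $\varepsilon t/3$. None of these choices depends on $A$ or on the initial state. This proves the theorem. ∎

## VI. Circuits without randomness

A weaker statement holds for arbitrary tri-unitary gates, including clean Floquet circuits. In the solvable state of Ref. [4], the static qudits are unentangled and each left-mover forms a Bell pair with the next right-mover on its right. Replace the Bell pair by any pure state of entanglement entropy $\sigma$. Then **every gate straddling a cut raises the half-chain von Neumann entropy by at least $2\sigma$**. The case $\sigma=1$ is the rate found in Ref. [4]. The proof uses conditional entropies, as does the converse theorem of Zhou and Harrow [13].

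Work on a long open chain. Let $\sigma_-(e)$ be the entropy of a left-moving edge conditioned on all qudits to its left, and define $\sigma_+$ by reflection. Both equal $\sigma$ initially, and neither is changed by gates that do not touch $e$.

Now $1-\sigma_-(e)$ is the quantum relative entropy between two states of $e$ and the qudits to its left: the true one, and the one with $e$ replaced by the maximally mixed state. Apply the gate that $e$ enters, and discard $\mathrm{out}_0$ and $\mathrm{out}_+$. Because $\mathrm{out}_-,\mathrm{in}_+,\mathrm{in}_0$ are consecutive, the second state is mapped to one in which $\mathrm{out}_-$ is maximally mixed and uncorrelated. By data processing, $\sigma_-$ is nondecreasing along its line. The same holds for $\sigma_+$.

The global state is pure, so the gate changes the entropy of the cut just after its first qudit by
$$\sigma_-(\mathrm{out}_-)+\sigma_+(\mathrm{in}_+)\ge2\sigma.$$
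The other cut follows by reflection.

The argument applies equally to dual-unitary gates. In the random circuits of Sec. III, translation invariance then makes the mean increment per gate nondecreasing in time. For interacting $U$, Eq. (3) forces its limit to be the maximal value 2. So the increments themselves converge, as conjectured in Ref. [7].

## VII. Conclusion and outlook

The three channels that govern correlations in a tri-unitary circuit also decide its entanglement growth, once random single-qudit rotations are present. The minimal-cut law holds for all product states if and only if none of these channels is unitary. In that case the model dependence past half the thermal entropy is a subleading effect.

The theorem has three limitations. It needs rotations that are independent in space and time, whereas the early-time result of Ref. [4] is exact for every circuit. It gives no explicit $t_0$, because $\kappa_n$ comes from compactness. It does not determine Rényi entropies with $\alpha>2$. Removing the first of these, and treating the $(2+1)$-dimensional circuits of Ref. [4], are natural next steps.

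## Appendix A: Proof of the Lemma

In the tri-unitary case, call two nonzero patterns *alike* if their numbers of ones have the same parity. In the dual-unitary case, call any two nonzero patterns alike. Parity must be allowed for, because some qubit gates conserve it. A related exception appears in the Lie-algebraic classification of Ref. [14], whose commutator method we adapt.

**One gate.** Link a nonzero input pattern to a nonzero output pattern when $w>0$. We claim that alike patterns, on either side, lie in the same connected component.

Let $W_\zeta$ be the span of the Weyl operators with pattern $\zeta$. These spaces are inequivalent irreducible representations of $SU(q)^{r+1}$. For a component with inputs $I$ and outputs $O$, the corresponding direct sums satisfy $UW_IU^\dagger=W_O$. Define
$$\mathfrak g=\{G:\ [G,W_I]\subset W_I\text{ for every component}\}.$$
This Lie algebra is invariant under single-qudit unitaries, so it is a sum of spaces $W_\zeta$. It contains $U^\dagger bU$ for every single-qudit operator $b$, because $[b,W_O]\subset W_O$.

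Suppose $\mathfrak g$ does not contain the all-ones space. In the tri-unitary case it then contains at most one of $W_{110},W_{101},W_{011}$, since $[\mathsf X\otimes\mathsf X\otimes1,\,1\otimes\mathsf Z\otimes\mathsf Z]$ has pattern 111. In either case, some leg $\mathrm{in}_d$ belongs to no multi-site pattern of $\mathfrak g$.

Let $b$ act on $\mathrm{out}_{d'}$ with $d'\ne d$. The legs $\mathrm{in}_d$ and $\mathrm{out}_{d'}$ are jointly maximally mixed, so $U^\dagger bU$ has no single-site component on $\mathrm{in}_d$ either. It therefore commutes with all operators on $\mathrm{in}_d$. As this holds for all such $b$, the gate carries those operators to $\mathrm{out}_d$. This contradicts the assumption that $U$ is interacting.

Hence $\mathsf X^{\otimes(r+1)}\in\mathfrak g$. Its commutator with a single $\mathsf Z$ has the all-ones pattern. For $r=2$, its commutator with $\mathsf Z\otimes\mathsf X^{-1}\otimes1$ has pattern 101. Permuting sites, we find that alike inputs share a component. The same argument applies to outputs.

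If there are two components, they separate odd from even patterns on each side. With $\omega=q^2-1$, the odd and even spaces have the unequal dimensions $3\omega+\omega^3$ and $3\omega^2$. So odd inputs go with odd outputs, and the claim follows.

**One block.** Suppose $c_\pi(B)=0$. Then the density $\pi/\mathbb P$ is a function of the inputs alone, and also of the outputs alone. Apply the gates of $B$ one at a time, row by row. At each stage, any allowed past of the current pattern can be joined to any allowed future. So the density is also a function $f$ of the current pattern, and $f$ is preserved by allowed transitions.

Call a set of current edges *mixed* if $f$ is unchanged when a nonzero pattern on it is replaced by an alike one. By the claim, the inputs of the next gate are mixed. Also by the claim, a mixed set containing these inputs stays mixed when they are replaced by the outputs.

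The union of two overlapping mixed sets $Y_1,Y_2$, each with at least $r+1$ edges, is mixed. To prove this it suffices to clear $Y_2\setminus Y_1$ by moves within the two sets. At most one move within $Y_2$ is needed, unless $r=2$, the overlap is a single edge $e$, and the pattern on $Y_2$ is even and nonzero. In that case:

1. Move the pattern on $Y_2$ to $\{e,e'\}$, with $e'\in Y_2\setminus Y_1$.
2. Clear $e$ by a move within $Y_1$.
3. Move $\{e'\}$ to $\{e\}$ within $Y_2$.

Every gate after the first shares an edge with an earlier gate. By induction, the edges leaving the applied gates form a mixed set. In particular, $\mathrm{out}\,B$ is mixed.

The law of the outputs under $\pi$ is thus a mixture of the zero pattern and of $\mu$ conditioned on classes of alike patterns. Each class has measure at least $\mu(1)\mu(0)\ge q^{-3}$: set one edge to 1, and use another to fix the parity. Convexity of relative entropy gives
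$$D_\pi(X)\le2|X|\,\pi(B\text{ empty})+3.$$

**Compactness.** The laws with $D_\pi(X)-2|X|\,\pi(B\text{ empty})\ge4$ form a compact set. On this set the continuous function $c_\pi(B)$ is positive, hence bounded away from zero, while $D_\pi(X)\le2|X|$. There are finitely many $X$, so a finite $\kappa_n$ exists. ∎

## Appendix B: Total cost of the strips

The vectors $(n,n)$ and $(2m,-2m)$ generate a sublattice of index $4nm$. It contains the period $(N/2r)(1,-1)$ of the ring. Take distinct points $g$ and $g'=g+l(n,n)+l'(2m,-2m)$ with $l\ge0$.

- If $l'>0$, every gate of $H_{g'}$ has larger $i$ than every gate of $H_g$.
- If $l'<0$, the same holds for $j$.
- If $l'=0$, the quantity $\min(i-g_1,\,j-g_2)$ is positive on $H_{g'}$ and nonpositive on $H_g$.

In each case the two sets are disjoint, and no gate of $H_{g'}$ precedes a gate of $H_g$. By (i) and (ii), the sum of $c(H_g)$ over one coset is at most $4N$. Summing over the cosets gives $\sum_gc(H_g)\le16nmN$.
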